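\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\co}{\mathcal O}
\newcommand{\MM}{\mathsf M}
\newcommand{\PP}{\mathsf P}
\newcommand{\bG}{\mathbf\Gamma}
\newcommand{\hG}{\widehat{\mathbf\Gamma}}
\newcommand{\oG}{\overline{\mathbf\Gamma}}
\newcommand{\oJ}{\overline\Gamma}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\uCM}{\underline{\mathrm{CM}}}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\fp}{mod}
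\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{M}

\title[Triangulated surfaces and Cohen-Macaulay modules]{Ice quivers with potential arising from marked surfaces and Cohen-Macaulay modules over coherent rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Demonet and Luo realized the cluster category of a polygon as the stable category of Cohen-Macaulay modules over the frozen part of a frozen Jacobian algebra. We extend this to every marked surface with non-empty boundary, assuming that the characteristic is not $2$ if there are punctures. The frozen part $\Lambda$ is an explicit coherent Gorenstein ring, free of rank two over a subring defined by the cyclic order of the marked points in the universal cover. Its stable category of Cohen-Macaulay modules is the cluster category of the surface. Without punctures, we obtain an exact categorification with one coefficient for each side. We also show that the once-punctured disc is the only punctured surface for which such a categorification can carry a positive rank function. Finally, we identify the graded stable category with the derived category of an algebra of global dimension at most two.
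\end{abstract}

\maketitle

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ} are closely tied to representation theory. In the acyclic case, their clusters are modelled by the cluster tilting objects of the cluster categories of \cite{BMRRT}. Amiot \cite{Am} constructed such a category from every quiver with potential \cite{DWZ} whose Jacobian algebra is finite-dimensional.

Marked surfaces provide a large family of examples. Fomin, Shapiro and Thurston \cite{FST} attached quivers to their triangulations, and Labardini-Fragoso \cite{La} equipped these quivers with potentials. When the surface $\Sigma$ has non-empty boundary, the resulting cluster category $\cc(\Sigma)$ was described by Br\"ustle and Zhang \cite{BZ} and by Qiu and Zhou \cite{QZ}. This category does not see the sides of $\Sigma$, which are the natural coefficients of the cluster algebra.

For a polygon, Demonet and Luo \cite{DL1} recovered the sides by means of a frozen Jacobian algebra. Its frozen part is a Gorenstein order, and the Cohen-Macaulay modules over this order form a Frobenius category with stable category $\cc(\Sigma)$. They treated the once-punctured polygon in \cite{DL2}, where they also showed that the naive generalization fails for the twice-punctured digon. On the disc, the theory has since been extended to Grassmannians and positroids \cite{JKS,BKM,Pr}.

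Less is known for other surfaces. The frozen part was computed for annuli in \cite{BKM}, and its invariance under flips is studied in \cite{Di}. Berggren and Serhiyenko \cite{BS} obtain Frobenius categories from dimer models on surfaces, provided that the algebra is Noetherian and the model is strongly consistent, which forces a positive grading. Christ \cite{Ch1,Ch2} and Keller and Wu \cite{KW} construct extriangulated categories with coefficients, the latter from completed algebras. Once we leave discs with at most one puncture, the algebras considered here have no positive grading, and completion collapses them (Remark \ref{rem:completion}).

In this paper we extend the results of \cite{DL1} to all surfaces with boundary. Let $K$ be a field and $R=K[x]$. Let $\Sigma$ be a marked surface with non-empty boundary, of any genus and with any number of punctures. \emph{If there are punctures, we assume that $\operatorname{char}K\ne2$.} Let $G$ be the fundamental group of $\Sigma$, the punctures being regarded as orbifold points of order two. A triangulation $\sigma$ is \emph{admissible} if each puncture lies inside a self-folded triangle; without punctures this is no condition. We attach to $\sigma$ a frozen Jacobian algebra $\Gamma_\sigma$ (Definition \ref{def:QP}). For unpunctured surfaces the definition is that of \cite{DL1}, and at punctures we modify the potential of \cite{DL2}. Let $e$ be the sum of the frozen idempotents.

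\begin{theorem}[Lemma \ref{lem:double}, Theorems \ref{thm:tiled} and \ref{thm:coherent}]
Let $\sigma$ be an admissible triangulation of $\Sigma$.
\begin{enumerate}
\item The algebra $\Gamma_\sigma$ is a tiled subalgebra of a matrix algebra over $K[x^{\pm1}][G]$. It is free over $R$, and it is an $R$-order if and only if $\Sigma$ is a disc with at most one puncture.
\item The algebra $e\Gamma_\sigma e$ is isomorphic to an explicit algebra $\Lambda$ depending only on $\Sigma$. There are a subalgebra $H$ and an element $v$ such that $\Lambda=H\oplus Hv$, $vH=Hv$ and $v^2\in H$.
\item On both sides, $\Lambda$ is coherent and has self-injective dimension at most $2$.
\end{enumerate}
\end{theorem}

The algebra $H$ takes over the role of $R$. We define $\CM(\Lambda)$ as the category of $\Lambda$-modules which are finitely generated and projective over $H$. For a polygon, $\Lambda$ and $\CM(\Lambda)$ are those of \cite{DL1}.

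\begin{theorem}[Theorems \ref{thm:coherent}, \ref{thm:equivalence} and \ref{thm:arcs}]
\begin{enumerate}
\item The category $\CM(\Lambda)$ is Frobenius. It consists of the finitely presented modules $X$ with $\Ext^{>0}_\Lambda(X,\Lambda)=0$.
\item For every admissible $\sigma$, the module $T_\sigma=e\Gamma_\sigma$ is cluster tilting in $\CM(\Lambda)$, and $\End_\Lambda(T_\sigma)\cong\Gamma_\sigma^{\op}$.
\item There is a triangle-equivalence $\uCM(\Lambda)\cong\cc(\Sigma)$. In particular, $\uCM(\Lambda)$ is Hom-finite and $2$-Calabi-Yau.
\item If $K$ is algebraically closed, the tagged triangulations of $\Sigma$ are in bijection with the subcategories $\add T$, where $T\in\CM(\Lambda)$ is cluster tilting.
\end{enumerate}
\end{theorem}

One would like, moreover, to have a module for each tagged arc such that every exchange relation, with its coefficients, comes from two short exact sequences. We determine when this is possible. The only case not covered by the next theorem is the once-punctured disc, which is the subject of \cite{DL2}.

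\begin{theorem}[Theorems \ref{thm:arcs} and \ref{thm:obstruction}]
\begin{enumerate}
\item If $\Sigma$ has no punctures, each arc or side $\gamma$ has an explicit module $T_\gamma\in\CM(\Lambda)$ of rank one. We have $T_\sigma\cong\bigoplus_{\gamma\in\sigma}T_\gamma$ for every $\sigma$, and these modules realize all the exchange relations.
\item If $\Sigma$ has punctures and is not a once-punctured disc, the exchange relations cannot be realized by objects of positive rank in any exact category with an additive rank function. This excludes the lattices over every order, as well as $\CM(\Lambda)$.
\end{enumerate}
\end{theorem}

The graded theorem of \cite{DL1} also extends.

\begin{theorem}[Theorem \ref{thm:graded}]
Each cut of an admissible triangulation $\sigma$ defines a $\ZZ$-grading of $\Lambda$ for which $T_\sigma$ is a tilting object of $\uCM^\ZZ(\Lambda)$. There is a triangle-equivalence $\uCM^\ZZ(\Lambda)\cong\cd^{\mathrm b}(\fp A)$, where $A$ is the finite-dimensional algebra of the cut.
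\end{theorem}

We do not treat closed surfaces, nor punctured surfaces in characteristic $2$. We make no claim about the Krull-Schmidt property for $\CM(\Lambda)$ itself.

Several ideas are borrowed. Passing from a cyclic order to a poset and to matrix factorizations follows Igusa and Todorov \cite{IT}. Treating punctures by involutions follows Amiot and Plamondon \cite{AP}. Finite submodels of a universal cover are used in \cite{BS}. The passage from a Calabi-Yau type resolution to a cluster category follows the pattern of \cite{AIR,KY,Pr,KW}. The main new points are the computation of the non-completed Ginzburg dg algebra and the proof of coherence, which replaces the Noetherian hypothesis.

\section{Ice quivers with potential arising from marked surfaces}

In this section we define $\Gamma_\sigma$ and $\Lambda$, and we compute $\Gamma_\sigma$ together with its Ginzburg dg algebra. Paths are composed from left to right, modules are left modules, and path algebras are not completed.

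\subsection{Frozen Jacobian algebras and Ginzburg dg algebras}

Let $(Q,W)$ be a quiver with potential and $F$ a set of \emph{frozen} vertices. Suppose that some arrows between frozen vertices are declared \emph{external}, and call the other arrows \emph{internal}. The \emph{frozen Jacobian algebra} is
\[ KQ/\langle\partial_\alpha W\mid \alpha\text{ internal}\rangle. \]
It is the zeroth cohomology of the \emph{Ginzburg dg algebra} (compare \cite{KW}). This dg algebra is obtained from $KQ$ by freely adding an arrow $\alpha^*\colon j\to i$ of degree $-1$ for each internal $\alpha\colon i\to j$ and a loop $t_i$ of degree $-2$ for each $i\notin F$, with
\begin{equation}\label{eq:ginzburg}
d\alpha^*=\partial_\alpha W,\qquad dt_i=e_i\sum_{\alpha\text{ internal}}(\alpha\alpha^*-\alpha^*\alpha)\,e_i .
\end{equation}

\subsection{The ice quiver with potential of a triangulation}

Let $\Sigma$ be a compact connected oriented surface with non-empty boundary. It carries a set $\MM\subset\partial\Sigma$ of $n$ marked points meeting every boundary component, and a finite set $\PP$ of punctures in its interior. As in \cite{FST}, we exclude the unpunctured polygons with $n\le3$ and the once-punctured monogon. The boundary segments between marked points are called \emph{sides}.

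Admissible triangulations always exist \cite{QZ}; let $\sigma$ be one. We collapse each self-folded triangle onto its radius and call the result a \emph{pending edge}. Thus the \emph{edges} of $\sigma$ are the sides, the ordinary arcs and the pending edges. Each triangle has three distinct edges and has its vertices in $\MM$. A pending edge belongs to a single triangle, and is folded in two at the puncture.

\begin{definition}\label{def:QP}
Take one vertex for each edge of $\sigma$, the sides being frozen. Each corner of a triangle gives an internal arrow, turning anticlockwise around the marked point. Each marked point gives an external arrow, which continues this rotation from the last side at that point back to the first one. At each pending edge $i$, add a loop $s_i$ subject to $s_i^2=e_i$. Set
\[ W_\sigma=\sum\text{triangles}-\sum\text{big cycles}. \]
Here a triangle stands for the product of its three arrows. The big cycle at a marked point is the product of all the arrows around it, with $s_i$ inserted where it crosses a pending edge $i$.

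The idempotents $e_{i^\pm}=(e_i\pm s_i)/2$ identify the algebra generated by these arrows and loops with the path algebra of a quiver $Q_\sigma$. In this quiver each pending vertex $i$ is split into $i^+$ and $i^-$, and each arrow is split into one, two or four pieces. We denote by $\Gamma_\sigma$ the frozen Jacobian algebra of $(Q_\sigma,W_\sigma)$ and by $\bG_\sigma$ its Ginzburg dg algebra.
\end{definition}

Apart from its external arrows, $Q_\sigma$ is the quiver of \cite{FST} with frozen vertices for the sides. The vertices $i^+$ and $i^-$ stand for the plain and the notched radius. For a polygon, $\Gamma_\sigma$ is the algebra of \cite{DL1}, in the form called there the internal Jacobian algebra. In \cite{DL2}, the big cycle contains $e_{i^+}$ where ours contains the invertible element $s_i=e_{i^+}-e_{i^-}$.

\begin{example}\label{ex:annulus}
For the annulus with one marked point on each boundary component, the arrows are $\alpha,\alpha'\colon1\to2$, $\beta\colon2\to3$, $\gamma\colon3\to1$, $\beta'\colon2\to4$, $\gamma'\colon4\to1$, and external loops $y,y'$ at the frozen vertices $3,4$. We have
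\[ W_\sigma=\alpha\beta\gamma+\alpha'\beta'\gamma'-\gamma\alpha'\beta y-\gamma'\alpha\beta'y'. \]
The path $w=\gamma\alpha\beta'$ satisfies $w=ywy'$ in $\Gamma_\sigma$.
\end{example}

Put $\oJ=\Gamma_\sigma/(e)$ and $\oG=\bG_\sigma/(e)$. They are the Jacobian algebra and the Ginzburg dg algebra of the usual quiver with potential of $\sigma$, whose potential is the sum of the triangles containing no side. In $\oJ$, the product of two consecutive arrows of a triangle vanishes. Hence a non-zero word is, up to letters $s_i$ at its ends, a subword of a big cycle avoiding the external arrow. So $\oJ$ is finite-dimensional, and its simple modules are the modules $S_j$ at the non-frozen vertices $j$ of $Q_\sigma$. The \emph{cluster category} is
\[ \cc(\Sigma)=\per\oG/\cd_\fd(\oG), \]
where $\cd_\fd(\oG)$ consists of the dg modules with finite-dimensional total cohomology.

\begin{theorem}[{\cite[\S\S2--3]{Am}; see \cite[\S5]{IY} for arbitrary fields}]\label{thm:amiot}
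The categories $\per\oG$ and $\cc(\Sigma)$ are Hom-finite, and $\cc(\Sigma)$ is $2$-Calabi-Yau. The object $\oG$ of $\cc(\Sigma)$ is cluster tilting, with endomorphism algebra $\oJ^{\op}$. Every object of $\cc(\Sigma)$ is the cone of a morphism between finite sums of objects $\oG e_j$.
\end{theorem}

The dg algebra $\oG$ is graded by giving $\alpha,\alpha^*,t_i$ the weights $1,2,3$, and each $H^k(\oG)$ is finite-dimensional. Therefore $\oG$ is quasi-isomorphic to its completion, and $\cc(\Sigma)$ is the category studied in \cite{BZ,QZ}.

\subsection{Tiled algebras over the fundamental group}

Let $\widetilde\Sigma$ be the universal cover of the orbifold $\Sigma$, with group of deck transformations $G$. The triangulation $\sigma$ lifts to a triangulation $\widetilde\sigma$ whose dual graph is a tree. The group $G$ acts freely on the triangles and on the set $\widetilde\MM$ of marked points. The stabilizer of an edge is trivial, unless the edge lies over a pending edge. In that case it is generated by an involution which exchanges the two adjacent triangles. Thus $G$ is the free product of a free group and $|\PP|$ such stabilizers. It is finite exactly when $\Sigma$ is a disc with at most one puncture.

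The surface $\widetilde\Sigma$ is a closed disc with a closed subset of its boundary circle removed. So $\widetilde\MM$ has a $G$-invariant cyclic order, which does not depend on $\sigma$. Let $Z$ be the preimage of $\widetilde\MM$ in the universal cover of the circle. It is totally ordered, and each $a\in Z$ has a successor $a^+$ and a predecessor. Let $\omega$ be the automorphism of $Z$ given by one full turn. As $|\widetilde\MM|\ge3$, we have $a^{++}<\omega a$. The lifts of the elements of $G$ form a group $\widetilde G$ of automorphisms of $Z$. It contains $\omega$ in its centre, acts freely, and satisfies $Z/\widetilde G=\MM$.

Consider the poset
\[ \co=\{(a,b)\in Z^2\mid a<b<\omega a\},\qquad (a,b)\le(a',b')\iff a\le a'\text{ and }b\le b', \]
and its automorphism
\[ x(a,b)=(b,\omega a). \]
We have $p<xp$ for all $p$, and $x^2=\omega$. The $\langle x\rangle$-orbits in $\co$ are the chords joining two points of $\widetilde\MM$. The sides correspond to the elements $f_a=(a,a^+)$ and $xf_a$. If $a<c<b<d<\omega a$, the chords $(a,b)$ and $(c,d)$ cross.

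The group $\widehat G=\widetilde G\sqcup\widetilde Gx$ acts on $\co$, and is a central extension of $G$ by $\langle x\rangle$. The stabilizer in $\widehat G$ of an element of $\co$ maps isomorphically to the stabilizer of its chord in $G$. Hence the free factors of $G$ lift to $\widehat G$, so that $\widehat G\cong G\times\langle x\rangle$ and $K\widehat G\cong K[x^{\pm1}][G]$.

\begin{definition}
The \emph{tiled algebra} of $p_1,\dots,p_m\in\co$ is
\[ \mathbb T(p_1,\dots,p_m)=\operatorname{span}_K\{gE_{ij}\mid g\in\widehat G,\ p_i\le gp_j\}\subset\Mat_m(K\widehat G). \]
Choose representatives $a_1,\dots,a_n$ of $Z/\widetilde G$, and put
\[ \Lambda=\mathbb T(f_{a_1},\dots,f_{a_n}),\qquad H=\operatorname{span}_K\{gE_{ij}\mid g\in\widetilde G,\ a_i\le ga_j\}. \]
\end{definition}

Other representatives give conjugate algebras, so $\Lambda$ and $H$ depend only on $\Sigma$. The $(i,j)$-entry of a tiled algebra is
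\begin{equation}\label{eq:entries}
\bigoplus_{g\in G}x^{d_{ij}(g)}R\,g,\qquad d_{ij}(g)=\min\{k\in\ZZ\mid p_i\le x^kgp_j\}.
\end{equation}
In particular $K(x)\otimes_R\Lambda\cong\Mat_n(K(x)[G])$.

\begin{example}
For a polygon, take $Z=\ZZ$ and $a_i=i$. The exponent $d_{ij}$ of $\Lambda$ is $2$ if $i>j+1$, it is $1$ if $i=j+1$, and it is $0$ if $i\le j$, except that $d_{1n}=-1$. This is the Gorenstein tiled order of \cite{DL1}. The algebra $H$ is a hereditary order over $K[x^2]$.
\end{example}

Write $a_i^+=g_ia_{i'}$ with $g_i\in\widetilde G$. Then $y=\sum_ig_iE_{ii'}$ belongs to $H$ and is invertible in $\Mat_n(K\widetilde G)$. Put $v=xy^{-1}$.

\begin{lemma}\label{lem:double}
We have $\Lambda=H\oplus Hv$, $vHv^{-1}=H$ and $v^2\in H$.
\end{lemma}

\begin{proof}
Since $a\mapsto a^+$ is an automorphism of $Z$ commuting with $\widetilde G$, the matrix $y$ normalizes $H$. Let $g\in\widetilde G$. Then $f_{a_i}\le gf_{a_j}$ if and only if $a_i\le ga_j$, so $\Lambda\cap\Mat_n(K\widetilde G)=H$. Next, $xgf_{a_j}=(ga_j^+,\omega ga_j)$. If $a_i\le ga_j^+$, then $a_i^+\le ga_j^{++}<\omega ga_j$. Hence $xgE_{ij}\in\Lambda$ if and only if $a_i\le ga_j^+$, that is, if and only if $gE_{ij}y\in H$. This gives $\Lambda\cap x\Mat_n(K\widetilde G)=Hv$. Finally $v^2\in\Lambda\cap\Mat_n(K\widetilde G)=H$.
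\end{proof}

\subsection{Frozen Jacobian algebras are tiled}

Let $\co_\sigma\subset\co$ consist of the elements whose chord is an edge of $\widetilde\sigma$. For each edge $i$ of $\sigma$, choose $p_i\in\co_\sigma$ over $i$, taking the elements $f_{a_i}$ for the sides.

\begin{theorem}\label{thm:tiled}
The map $\bG_\sigma\to\Gamma_\sigma$ is a quasi-isomorphism, and $\Gamma_\sigma$ is isomorphic to the tiled algebra of the family $(p_i)$. In particular, $e\Gamma_\sigma e\cong\Lambda$. The algebra $\Gamma_\sigma$ is free over $R$, and has finite rank if and only if $G$ is finite.
\end{theorem}

We first prove a version of this theorem on $\co_\sigma$. The quiver of $\widetilde\sigma$ lifts to a quiver with vertex set $\co_\sigma$. Its internal arrows are
\[ (a,b)\to(a,c)\quad\text{and}\quad(a,c)\to(b,c), \]
where $a<b<c<\omega a$ span a triangle of $\widetilde\sigma$. Its external arrows are $f_a\to f_{a^+}$ and $xf_a\to xf_{a^+}$. Each triangle and each big cycle lifts to paths going from an element $p$ to $xp$. We add a generator $\alpha^*\colon q\to xp$ for each internal arrow $\alpha\colon p\to q$, and a generator $t_p\colon p\to xp$ for each $p$ not over a side. Lifting \eqref{eq:ginzburg} defines a dg path category $\hG$ with an action of $\widehat G$.

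Every generator goes strictly upwards in $\co_\sigma$, so $\hG(p,q)=0$ unless $p\le q$. For $p\le q$, let $\varepsilon\colon\hG(p,q)\to K$ send the paths of degree $0$ to $1$ and all other paths to $0$. These maps are morphisms of complexes and are compatible with composition.

\begin{proposition}\label{prop:poset}
For all $p\le q$ in $\co_\sigma$, the map $\varepsilon\colon\hG(p,q)\to K$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
We first prove the statement for a triangulation of a finite polygon with at least three vertices. Then $Z\cong\ZZ$. Write $p=(a,b)$ and $q=(i,j)$. We use induction on $i+j-a-b$, the case $p=q$ being clear.

Let $p<q$. Sorting paths by their first letter gives
\[ \hG(p,q)=\bigoplus_{g\colon p\to r}g\cdot\hG(r,q), \]
where $g$ runs over the generators starting at $p$. Apply $\varepsilon$ to the second factors. We obtain a chain map to a complex $C$ having one basis vector $g$ for each generator $g\colon p\to r$ with $r\le q$. We say that such a generator \emph{occurs}. Filtering by the degree of $g$, the induction hypothesis shows that this chain map is a quasi-isomorphism. It remains to see that the map $C\to K$, which sends each arrow to $1$, is a quasi-isomorphism.

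Suppose that $p$ lies over a diagonal. Let $c$ and $d$ be the third vertices of the adjacent triangles, with $a<c<b<d<\omega a$. The generators starting at $p$ are as follows:
\[
\begin{array}{c|ccccc}
\text{generator}&\beta_1&\beta_2&\alpha_1^*&\alpha_2^*&t_p\\ \hline
\text{degree}&0&0&-1&-1&-2\\
\text{target}&(c,b)&(a,d)&(c,\omega a)&(b,d)&(b,\omega a)
\end{array}
\]
The differential of $C$ is
\[ d\alpha_1^*=\beta_1-\beta_2,\qquad d\alpha_2^*=\beta_2-\beta_1,\qquad dt_p=-\alpha_1^*-\alpha_2^*. \]
Since $q$ crosses no edge of the triangulation, we have the following.
\begin{itemize}
\item At least one $\beta_k$ occurs. Otherwise $a\le i<c$ and $b\le j<d$. Then $q$ crosses $(a,c)$ if $i>a$, and it crosses $(b,d)$ if $i=a$, because then $j>b$.
\item Both $\beta_k$ occur if and only if some $\alpha_k^*$ occurs. Indeed, if both $\beta_k$ occur and no $\alpha_k^*$ does, then $c\le i<b$ and $d\le j<\omega a$, so $q$ crosses $p$. The converse is clear.
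\item Both $\alpha_k^*$ occur if and only if $t_p$ occurs.
\end{itemize}
Thus $C$ has one of the forms $K$, $K\to K^2$ or $K\to K^2\to K^2$. In each case $C\to K$ is a quasi-isomorphism.

Suppose now that $p$ lies over a side. Applying a power of $x$, we may assume that $b=a^+$. Let $d$ be the third vertex of the adjacent triangle, with $b<d<\omega a$. The generators are $\beta_2$, $\alpha_2^*$ and the external arrow $\eta\colon p\to(b,b^+)$, and $d\alpha_2^*=\beta_2-\eta$. The arrow $\beta_2$ occurs when $j\ge d$, the arrow $\eta$ occurs when $i\ge b$, and $\alpha_2^*$ occurs exactly when both do. If neither arrow occurs, then $i=a$ and $b<j<d$, so $q$ crosses $(b,d)$. Hence $C$ is $K$ or $K\to K^2$, and we conclude as before.

For the general case, let $\Pi$ be a polygon formed by finitely many triangles of $\widetilde\sigma$, and let $\hG_\Pi$ be its dg category. We define $\hG_\Pi\to\hG$ as follows. The internal arrows, their duals and the $t_p$ are sent to themselves. An external arrow at a vertex of $\Pi$ is sent to the path that completes the internal arrows of $\Pi$ at this vertex to a big cycle of $\widetilde\sigma$. This is a dg functor commuting with $\varepsilon$. It is injective on morphisms, as a path is recovered from its image by deleting the internal arrows outside $\Pi$. The images increase with $\Pi$. Each marked point lies in finitely many triangles, so $\hG(p,q)$ is the directed union of the complexes $\hG_\Pi(p,q)$. The result follows.
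\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tiled}]
Consider the dg algebra
\[ O=\bigoplus_{i,j}\bigoplus_{g\in\widehat G}\hG(p_i,gp_j),\qquad (g,w)(g',w')=(gg',\,w\cdot g(w')). \]
By Proposition \ref{prop:poset}, $\varepsilon$ is a quasi-isomorphism from $O$ to the tiled algebra of $(p_i)$. In view of \eqref{eq:entries}, it suffices to identify $O$ with $\bG_\sigma$.

The trivial paths span the algebra $L=\prod_iL_i$, where $L_i$ is the group algebra of the stabilizer of $p_i$. Thus $L_i=K[s_i]/(s_i^2-1)$ if $i$ is pending, and $L_i=K$ otherwise. Each intermediate vertex of a path can be written as $gp_k$, where $g$ is unique up to the stabilizer of $p_k$. Hence $O$ is the tensor algebra over $L$ of the bimodule spanned by the paths of length one.

The group $\widehat G$ acts freely on the arrows, and its orbits are the corners and the marked points of $\sigma$. An orbit of arrows from $i$ to $j$ therefore contributes a bimodule $L_i\otimes_KL_j$, and similarly for the duals. The generator $t_{p_i}$ contributes a copy of $L_i$, generated by the element $t_i=(x,t_{p_i})$, which commutes with $L_i$.

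To choose generators of these bimodules, lift each triangle of $\sigma$ to a path $q_0\to q_1\to q_2\to q_3=xq_0$. Write $q_k=h_kp_{i_k}$ with $h_3=xh_0$. Represent the $k$-th arrow $\alpha$ by $(h_{k-1}^{-1}h_k,\,h_{k-1}^{-1}\alpha)$, and its dual by $(h_k^{-1}h_{k-1}x,\,h_k^{-1}\alpha^*)$. The representatives of the external arrows are unique. With these choices, the product of the three arrows of a triangle is a lifted triangle. If $\alpha$ ends and $\beta$ starts at a pending edge $i$, then $\alpha\beta$ stays in one triangle of $\widetilde\sigma$, whereas $\alpha s_i\beta$ passes to the adjacent one. So the big cycles of Definition \ref{def:QP} are the lifted big cycles. All these cycles have group component $x$. It follows that $d\alpha^*=\partial_\alpha W_\sigma$.

At an ordinary arc, $dt_i$ is given by \eqref{eq:ginzburg}. At a pending edge, $dt_i=z+s_izs_i$ with $z=\beta\beta^*-\alpha^*\alpha$. Hence $t_{i^\pm}=e_{i^\pm}t_i/2$ satisfies $dt_{i^\pm}=e_{i^\pm}ze_{i^\pm}$, which is \eqref{eq:ginzburg} for the split quiver. Thus $O\cong\bG_\sigma$.
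\end{proof}

\begin{remark}\label{rem:completion}
The matrix $y$ corresponds to the sum of the external arrows. Suppose that $G$ is infinite. Then all the iterated successors of $a\in Z$ are smaller than $\omega a$, so $y^{-k}x^2\in H$ for all $k\geq0$. The non-zero element $x^2e$ therefore lies in every power of the arrow ideal of $\Gamma_\sigma$. Consequently it vanishes in the completion, and $\Gamma_\sigma$ has no grading in which all arrows have positive degree. The same happens to the path $w$ of Example \ref{ex:annulus}.
\end{remark}

\section{Cohen-Macaulay $\Lambda$-modules}

In this section we show that $\Lambda$ is coherent and Gorenstein, identify $\uCM(\Lambda)$ with $\cc(\Sigma)$, and discuss coefficients. We write $\Gamma=\Gamma_\sigma$, $\bG=\bG_\sigma$ and $T=T_\sigma=e\Gamma$, and we identify $e\Gamma e$ with $\Lambda$. The notation $\fp$ refers to finitely presented modules.

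\subsection{The Frobenius category}

\begin{definition}
A $\Lambda$-module is \emph{Cohen-Macaulay} if it is finitely generated and projective over $H$. These modules form the full subcategory $\CM(\Lambda)$.
\end{definition}

By Lemma \ref{lem:double}, such a module is a finitely generated projective $H$-module with a semilinear operator whose square is the action of $v^2\in H$. It is thus a kind of twisted matrix factorization, in the spirit of \cite{CCKM}. For a polygon, $H$ is a hereditary order, so the condition means finitely generated and free over $R$.

\begin{lemma}\label{lem:frobenius}
For every $\Lambda$-module $N$ and every $k$, we have $\Ext^k_\Lambda(N,\Lambda)\cong\Ext^k_H(N,H)$. The category $\CM(\Lambda)$ is a Frobenius subcategory of $\fp\Lambda$, and its projective-injective objects form $\add\Lambda$.
\end{lemma}

\begin{proof}
Define $\phi\colon\Lambda\to H$ by $\phi(h+h'v)=h'$. The $\Lambda$-linear map $\Lambda\to\Hom_H(\Lambda,H)$ sends $\lambda=h+h'v$ to $\phi(-\,\lambda)$, whose values at $1$ and $v$ are $h'$ and $vhv^{-1}$. It is therefore bijective. Since $\Lambda$ is free over $H$, adjunction gives the first claim. In particular, $\Lambda$ is injective in $\CM(\Lambda)$.

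The category $\CM(\Lambda)$ is closed under extensions and direct summands. For $X\in\CM(\Lambda)$, the maps $\Lambda\otimes_HX\to X$ and $X\to\Hom_H(\Lambda,X)$ split over $H$. So the kernel of the first and the cokernel of the second are Cohen-Macaulay. Both $\Lambda\otimes_HX$ and $\Hom_H(\Lambda,X)$ lie in $\add\Lambda$, and the remaining claims follow.
\end{proof}

For $p\in\co$, let $T_p$ be the $\Lambda$-module of columns in $(K\widehat G)^n$ whose $i$-th entry lies in the span of $\{g\in\widehat G\mid f_{a_i}\le gp\}$. Up to isomorphism, it depends only on the $\widehat G$-orbit of $p$. By Theorem \ref{thm:tiled}, $Te_i=T_{p_i}$ for each edge $i$ of $\sigma$.

\begin{lemma}\label{lem:arcs}
Each $T_p$ is Cohen-Macaulay, and hence so is $T$. If $a<c<b<d<\omega a$, there is an exact sequence
\[ 0\to T_{(a,b)}\to T_{(c,b)}\oplus T_{(a,d)}\to T_{(c,d)}\to0. \]
\end{lemma}

\begin{proof}
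For $a\in Z$, let $H_a$ consist of the columns whose $i$-th entry lies in the span of $\{g\in\widetilde G\mid a_i\le ga\}$. It is isomorphic to a column of $H$. For $g\in\widetilde G$, the inequality $f_{a_i}\le g(a,b)$ is equivalent to $a_i\le ga$. Applying this also to $x(a,b)$, we get
\[ T_{(a,b)}=H_a\oplus H_bx, \]
which proves the first claim. As $H_a\subset H_c$ and $H_b\subset H_d$, the modules $T_{(c,b)}$ and $T_{(a,d)}$ have intersection $T_{(a,b)}$ and sum $T_{(c,d)}$.
\end{proof}

\subsection{Coherence and the Gorenstein property}

Call a $\Gamma$-module \emph{torsion-free} if it has no non-zero submodule annihilated by $e$.

\begin{lemma}\label{lem:resolution}
\begin{enumerate}
\item The global dimension of $\Gamma$ is at most $3$.
\item For each non-frozen vertex $j$, the module $S_j$ lies in $\per\Gamma$, and $\RHom_\Gamma(S_j,\Gamma)\cong S_j'[-3]$, where $S_j'$ is the simple right module at $j$.
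\item Every torsion-free $\Gamma$-module has projective dimension at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_1$, $V_2$ and $V_3$ be spanned by the arrows, the $\alpha^*$ and the $t_i$ respectively. Tensor products below are over the span of the vertex idempotents of $Q_\sigma$. Like any dg path algebra, $\bG$ is resolved as a bimodule by the cone of $\bG\otimes(V_1\oplus V_2\oplus V_3)\otimes\bG\to\bG\otimes\bG$. Extending scalars along the quasi-isomorphism $\bG\to\Gamma$ gives an exact sequence
\begin{equation}\label{eq:bimodule}
0\to\Gamma\otimes V_3\otimes\Gamma\to\Gamma\otimes V_2\otimes\Gamma\to\Gamma\otimes V_1\otimes\Gamma\to\Gamma\otimes\Gamma\to\Gamma\to0.
\end{equation}
Up to signs, its maps are
\begin{gather*}
t_i\mapsto\sum_\alpha e_i(\alpha\otimes\alpha^*\otimes1-1\otimes\alpha^*\otimes\alpha)e_i,\\
\alpha^*\mapsto\sum u\otimes\beta\otimes u',\qquad \alpha\mapsto\alpha\otimes1-1\otimes\alpha,
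\end{gather*}
where the middle sum runs over all factorizations $u\beta u'$ of the terms of $\partial_\alpha W_\sigma$. Tensoring \eqref{eq:bimodule} with a module gives a projective resolution of it, whence (1).

For (2), all arrows at $j$ are internal, so the resolution of $S_j$ is
\[ 0\to\Gamma e_j\to\bigoplus_{\beta\colon j\to k}\Gamma e_k\to\bigoplus_{\alpha\colon i\to j}\Gamma e_i\to\Gamma e_j. \]
The maps are the right multiplications by $(\beta)$, $(h_{\beta\alpha})$ and $(\alpha)$, where $\partial_\beta W_\sigma=\sum_\alpha h_{\beta\alpha}\alpha$. By cyclic symmetry, $\partial_\alpha W_\sigma=\sum_\beta\beta h_{\beta\alpha}$. So the dual of this complex is the resolution of $S_j'$ given by \eqref{eq:bimodule}.

For (3), let $N$ be torsion-free and let $Y$ be any module. Put $B=\Hom_K(N,Y)$, a $\Gamma$-bimodule. By \eqref{eq:bimodule}, $\Ext^3_\Gamma(N,Y)$ is the quotient of $\bigoplus_{i\notin F}e_iBe_i$ by the non-frozen components of the commutators $[\alpha,b]$, where $\alpha\colon i\to j$ is an arrow and $b\in e_jBe_i$. Hence
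\[ \Ext^3_\Gamma(N,Y)\cong B/([\Gamma,B]+eBe). \]
By Lemma \ref{lem:arcs}, the $\Lambda$-module $e\Gamma$ has finitely many generators $w_1,\dots,w_r$. As $N$ is torsion-free, the map $N\to(eN)^r$ given by the $w_k$ is injective. Thus any $b\in B$ can be written as $\sum_kb_kw_k$ with $b_k\in Be$. Modulo commutators, this equals $\sum_kw_kb_k\in eBe$. So $\Ext^3_\Gamma(N,Y)=0$.
\end{proof}

\begin{proposition}\label{prop:end}
Right multiplication gives $\End_\Lambda(T)\cong\Gamma^{\op}$, and $\Ext^1_\Lambda(T,T)=0$.
\end{proposition}

\begin{proof}
A $\Gamma$-module annihilated by $e$ has a finite filtration whose factors are direct sums of modules $S_j$. By Lemma \ref{lem:resolution}(2), its $\Ext^k$ into $\Gamma$ vanishes for $k\le2$. The cone $C$ of the multiplication $\Gamma e\Lt_\Lambda T\to\Gamma$ has its cohomology in non-positive degrees, and this cohomology is annihilated by $e$. So $\Hom(C,\Gamma[k])=0$ for $k\le2$. For $k=0,1$, we deduce that
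\[ \Ext^k_\Gamma(\Gamma,\Gamma)\cong\Hom(\Gamma e\Lt_\Lambda T,\Gamma[k])\cong\Ext^k_\Lambda(T,T).\qedhere \]
\end{proof}

\begin{theorem}\label{thm:coherent}
\begin{enumerate}
\item Every $\Lambda$-module has projective dimension at most $2$ over $H$.
\item On both sides, $\Lambda$ is coherent and has self-injective dimension at most $2$.
\item We have $\CM(\Lambda)=\{X\in\fp\Lambda\mid\Ext^{>0}_\Lambda(X,\Lambda)=0\}$.
\item The algebra $\Gamma$ is left coherent.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For a $\Lambda$-module $N$, the $\Gamma$-module $N'=\Hom_\Lambda(T,N)$ satisfies $eN'=N$. It is torsion-free, since $\Hom_\Gamma(Y,N')=\Hom_\Lambda(eY,N)$ for all $Y$. By Lemma \ref{lem:resolution}(3), it has a projective resolution of length $2$. Multiplying by $e$ resolves $N$ by summands of direct sums of copies of $T$, and these are projective over $H$.

(2) Reversing the orientation of $\Sigma$ replaces $\Gamma$ by $\Gamma^{\op}$, so we only consider left modules. The bound on the injective dimension follows from (1) and Lemma \ref{lem:frobenius}.

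Let $X$ be the kernel of a map $\Lambda^r\to\Lambda^s$. We must show that $X$ is finitely generated. By (1), $X$ is a direct summand of a free $H$-module $H^{(I)}$. The group $G$ acts on a tree with finite stabilizers whose orders are invertible in $K$, so $K(x)[G]$ is hereditary \cite{Du}. Hence $K(x)\otimes_R\Lambda$ is hereditary, and $K(x)\otimes_RX$ is a direct summand of $K(x)\otimes_R\Lambda^r$. Therefore $X$ has a finitely generated $\Lambda$-submodule $X_0$ such that $X/X_0$ is torsion over $R$, and thus over $K[x^2]\subset H$.

As $X_0$ is finitely generated over $H$, it lies in $H^J$ for some finite $J\subset I$. Since $H^{(I\smallsetminus J)}$ has no $K[x^2]$-torsion, all of $X$ lies in $H^J$. So $X$ is a direct summand of $H^J$, and is finitely generated.

(3) By (1) and (2), any $X\in\fp\Lambda$ has a finite resolution by finitely generated projective $H$-modules. It is thus projective over $H$ if and only if $\Ext^{>0}_H(X,H)=0$. Now apply Lemma \ref{lem:frobenius}.

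(4) By Proposition \ref{prop:end}, the kernel of a map $\Gamma^r\to\Gamma^s$ has the form $\Hom_\Lambda(T,X)$, where $X$ is the kernel of a map $T^r\to T^s$. By (2), $X$ is finitely presented. The module $\Gamma^r/\Hom_\Lambda(T,X)$ embeds in $\Gamma^s=\Hom_\Lambda(T,T^s)$, so it is torsion-free. Hence $\Hom_\Lambda(T,X)$ has projective dimension at most $1$.

Take a resolution $0\to P_1\to P_0\to\Hom_\Lambda(T,X)\to0$. Adding a large free module to both terms, we may assume that $P_1=\Gamma^{(I)}$. Multiplication by $e$ gives
\[ 0\to T^{(I)}\to eP_0\to X\to0. \]
As $X$ is finitely presented, $\Ext^1_\Lambda(X,-)$ commutes with direct sums. So this sequence is the pushout of a sequence $0\to T^J\to E\to X\to0$ with $J\subset I$ finite, and $eP_0\cong E\oplus T^{(I\smallsetminus J)}$. Thus $E$ is a finitely generated summand of a direct sum of copies of $T$, that is, $E\in\add T$. Since $\Ext^1_\Lambda(T,T)=0$, the map $\Hom_\Lambda(T,E)\to\Hom_\Lambda(T,X)$ is surjective. Therefore $\Hom_\Lambda(T,X)$ is finitely generated.
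\end{proof}

\subsection{The stable category is the cluster category}

Recall that an object $U$ of an exact category is \emph{cluster tilting} if, for every object $X$, each of the conditions $\Ext^1(U,X)=0$ and $\Ext^1(X,U)=0$ is equivalent to $X\in\add U$.

\begin{theorem}\label{thm:equivalence}
There are triangle-equivalences
\[ \uCM(\Lambda)\cong\cd^{\mathrm b}(\fp\Lambda)/\per\Lambda\cong\cc(\Sigma) \]
sending $Te_j$ to $\oG e_j$. The module $T$ is cluster tilting in $\CM(\Lambda)$, and $\End_\Lambda(T)\cong\Gamma^{\op}$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:coherent}, $\fp\Lambda$ is abelian and its second syzygies are Cohen-Macaulay. The subcategory $\CM(\Lambda)$ contains $\Lambda$ and is closed under kernels of epimorphisms. So $\cd^{\mathrm b}(\CM(\Lambda))\cong\cd^{\mathrm b}(\fp\Lambda)$. The stable category of a Frobenius category is the quotient of its bounded derived category by the bounded complexes of projectives \cite{KV}. This gives the first equivalence.

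The functor $\fp\Gamma\to\fp\Lambda$, $Y\mapsto eY$, is exact and has the fully faithful left adjoint $\Gamma e\otimes_\Lambda-$. It is therefore the quotient by its kernel $\fp\oJ$. By \cite[Theorem 3.2]{Mi}, the bounded derived category of a Serre quotient is the quotient of the bounded derived category by the complexes with cohomology in the Serre subcategory. Moreover $\cd^{\mathrm b}(\fp\Gamma)=\per\Gamma\cong\per\bG$, by Lemma \ref{lem:resolution}(1) and Theorem \ref{thm:tiled}. Hence
\begin{equation}\label{eq:quotient}
\cd^{\mathrm b}(\fp\Lambda)/\per\Lambda\cong\per\bG/\thick(\bG e,\ S_j\mid j\notin F),
\end{equation}
with $Te_j$ corresponding to $\bG e_j$.

Let $J=\bG e\bG$, so that $\oG=\bG/J$. As a graded left module, $J=\bigoplus_w\bG ew$, where $w$ runs over the paths which start at a frozen vertex and meet no frozen vertex afterwards. Filtering by the degree of $w$ shows that $J$ lies in the localizing subcategory $\mathcal L$ of $\cd(\bG)$ generated by $\bG e$. Since $\oG e=0$, we get $\oG\Lt_{\bG}J=0$. Thus restriction $\cd(\oG)\to\cd(\bG)$ is fully faithful. The triangles
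\[ J\Lt_{\bG}Y\to Y\to\oG\Lt_{\bG}Y\to \]
show that its left adjoint $\oG\Lt_{\bG}-$ has kernel $\mathcal L$, so it induces $\cd(\bG)/\mathcal L\cong\cd(\oG)$. By Neeman's theorem on compact objects in such quotients \cite[Theorem 2.1]{Ne}, the functor
\[ \per\bG/\thick(\bG e)\to\per\oG \]
is fully faithful.

This functor sends $S_j$ to $S_j$. The simple modules generate $\cd_\fd(\oG)$ under shifts and cones, so its image contains $\cd_\fd(\oG)$. It therefore induces a fully faithful functor from \eqref{eq:quotient} to $\cc(\Sigma)$, sending $\bG e_j$ to $\oG e_j$. This functor is dense by Theorem \ref{thm:amiot}.

Finally, $T$ is cluster tilting in $\uCM(\Lambda)$ by Theorem \ref{thm:amiot}. As $\Lambda\in\add T$, it is cluster tilting in $\CM(\Lambda)$. Its endomorphism algebra is given by Proposition \ref{prop:end}.
\end{proof}

\subsection{Application to cluster algebras with boundary coefficients}

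The cluster algebra of $\Sigma$ with boundary coefficients has a cluster variable $x_\gamma$ for each tagged arc $\gamma$ and a frozen variable $x_\gamma$ for each side. Each flip gives an exchange relation
\[ x_\gamma x_{\gamma'}=\prod_{\delta\in D}x_\delta+\prod_{\delta\in D'}x_\delta, \]
where $D$ and $D'$ are multisets of tagged arcs and sides. We say that objects $U_\gamma$ of an exact category \emph{realize the exchange relations} if, for each flip and a suitable naming of $D$ and $D'$, there are conflations
\[ 0\to U_\gamma\to\bigoplus_{\delta\in D}U_\delta\to U_{\gamma'}\to0,\qquad 0\to U_{\gamma'}\to\bigoplus_{\delta\in D'}U_\delta\to U_\gamma\to0. \]

A \emph{rank function} is a real function on objects which is additive on conflations. The category $\CM(\Lambda)$ has one which is positive on non-zero modules. Indeed, choose a free subgroup $G'\subset G$ of finite index $m$. A module $X\in\CM(\Lambda)$ embeds in a free module, so $E_{11}(K(x)\otimes_RX)$ is finitely generated and projective over $K(x)[G']$. It is then free by \cite{Ba}, and we divide its rank by $m$. Each $T_p$ has rank $1$.

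If $\PP=\varnothing$, an arc or side $\gamma$ determines a $\widehat G$-orbit in $\co$, and we write $T_\gamma$ for the corresponding module $T_p$.

\begin{theorem}\label{thm:arcs}
\begin{enumerate}
\item If $\PP=\varnothing$, then $T_\sigma\cong\bigoplus_{\gamma\in\sigma}T_\gamma$ for every triangulation $\sigma$, the sum including the sides. The modules $T_\gamma$ realize the exchange relations by non-split sequences.
\item Suppose that $K$ is algebraically closed. There are bijections
\begin{align*}
\{\text{tagged arcs}\}&\longleftrightarrow\{\text{indecomposable rigid objects of }\uCM(\Lambda)\}/\cong,\\
\{\text{tagged triangulations}\}&\longleftrightarrow\{\add U\mid U\in\CM(\Lambda)\text{ cluster tilting}\}.
\end{align*}
If $\PP=\varnothing$, they are given by $\gamma\mapsto T_\gamma$ and $\sigma\mapsto\add T_\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The first claim is Theorem \ref{thm:tiled}. Lift the quadrilateral of a flip to $a<c<b<d<\omega a$. Lemma \ref{lem:arcs}, applied to $(a,c,b,d)$ and to $(c,b,d,\omega a)$, gives the two sequences. The first map of each is given by two arrows of the quiver of a triangulation. By Proposition \ref{prop:end}, it is not a split monomorphism, because the arrow ideal contains no vertex idempotent.

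(2) By \cite{BZ} and \cite[Theorem 1.1]{QZ}, there is a bijection $\gamma\mapsto X_\gamma$ from tagged arcs to indecomposable rigid objects of $\cc(\Sigma)$. It sends the arcs of $\sigma$ to the objects $\oG e_j$, and it induces a bijection from tagged triangulations to basic cluster tilting objects. A module $U$ is cluster tilting in $\CM(\Lambda)$ if and only if $\Lambda\in\add U$ and $U$ is cluster tilting in $\uCM(\Lambda)$. So Theorem \ref{thm:equivalence} gives the two bijections.

Let $\PP=\varnothing$. Suppose that $T_\delta$ corresponds to $X_\delta$ for all arcs $\delta$ of a triangulation, and flip one of its arcs $\gamma$ to $\gamma'$. By Theorem \ref{thm:equivalence} for the new triangulation, $T_{\gamma'}$ is stably indecomposable and completes the other arcs to a basic cluster tilting object. It is not stably isomorphic to $T_\gamma$, since $\Ext^1_\Lambda(T_{\gamma'},T_\gamma)\ne0$ by (1). Hence it corresponds to $X_{\gamma'}$. As any two triangulations are related by flips, the claim follows.
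\end{proof}

The next result shows that part (1) has no analogue for most punctured surfaces, whatever ring is used. An obstruction in the same spirit, for principal coefficients, is due to Fu and Keller \cite[Remark 5.7]{FK}.

\begin{theorem}\label{thm:obstruction}
Suppose that $\PP\ne\varnothing$ and that $\Sigma$ is not a once-punctured disc. In an exact category with a rank function, objects of positive rank cannot realize the exchange relations.
\end{theorem}

\begin{proof}
Suppose that objects $U_\gamma$ realize the exchange relations, and let $r(\gamma)$ be the rank of $U_\gamma$. For each flip we have
\begin{equation}\label{eq:rank}
r(\gamma)+r(\gamma')=\sum_{\delta\in D}r(\delta)=\sum_{\delta\in D'}r(\delta).
\end{equation}

Fix an admissible triangulation $\sigma$, and put $r(i)=r(i^+)+r(i^-)$ for each pending edge $i$. In a triangle with edges $i,j,k$, give the corner between $i$ and $j$ the weight $(r(i)+r(j)-r(k))/2$. The second equality in \eqref{eq:rank}, for the arcs of $\sigma$, says that consecutive corners at a marked point $m$ have the same weight. Call this weight $w(m)$. An edge with ends $m$ and $m'$ then has rank $w(m)+w(m')$, where $m=m'$ for a pending edge.

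Give an end of a tagged arc at $m\in\MM$ the weight $w(m)$. At the puncture of a pending edge $i$ based at $m$, give plain ends the weight $r(i^+)-w(m)$ and notched ends the opposite weight. Let $r'(\gamma)$ be the sum of the weights of the two ends of $\gamma$. Then $r'=r$ on the sides and on the tagged arcs of $\sigma$.

Up to exchanging the tags at some punctures, every exchange relation is of one of two kinds \cite[\S8]{FT}. The first is a Ptolemy relation. The second is the relation $x_\gamma x_{\gamma'}=x_\delta+x_{\delta'}$ in a once-punctured digon with edges $\delta,\delta'$, where $\gamma$ and $\gamma'$ join the two vertices to the puncture with opposite tags. In both, a loop enclosing a single puncture stands for the product of its two tagged radii. It follows that $r'$ satisfies \eqref{eq:rank}. Since all tagged triangulations are related by flips \cite{FST}, we get $r=r'$.

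By hypothesis there is a plain tagged arc $\gamma$ with both ends at punctures. Indeed, take an arc joining two punctures, or a non-contractible simple loop if there is only one. Let $\gamma^{\bowtie}$ be the same arc notched at both ends. Then $r(\gamma)+r(\gamma^{\bowtie})=0$, so these two ranks are not both positive.
\end{proof}

\section{Graded Cohen-Macaulay $\Lambda$-modules}

In this section we lift Theorem \ref{thm:equivalence} to a derived category. A \emph{cut} of $\sigma$ is a choice of one arrow in each triangle, such that the chosen arrow is incident with a side whenever the triangle has one. Give the cut arrows degree $1$, and give the other internal arrows and the $s_i$ degree $0$. Each external arrow receives the integer degree for which its big cycle has degree $1$.

Then $W_\sigma$ is homogeneous of degree $1$, and $\Gamma$, $\Lambda$, $H$ and $T$ are graded. Setting $\deg\alpha^*=1-\deg\alpha$ and $\deg t_i=1$ gives $\bG$ an additional grading, and we use the word ``degree'' for this grading from now on. Let $\CM^\ZZ(\Lambda)$ be the category of graded modules whose underlying module is Cohen-Macaulay, and write $X(k)_l=X_{k+l}$. The \emph{algebra of the cut} is $A=\oJ_0$, the quotient of $\oJ$ by the cut arrows. Without punctures, these are surface algebras as studied in \cite{AG}.

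\begin{theorem}\label{thm:graded}
The algebra $A$ has global dimension at most $2$. The module $T$ is a tilting object of $\uCM^\ZZ(\Lambda)$ with endomorphism algebra $A^{\op}$, and there is a triangle-equivalence $\uCM^\ZZ(\Lambda)\cong\cd^{\mathrm b}(\fp A)$.
\end{theorem}

\begin{proof}
Write $B=\oG$. Its generators have degree $0$ or $1$. A graded module is finitely presented, or projective, as a graded module if and only if it is so without the grading. Hence $\CM^\ZZ(\Lambda)$ is Frobenius, and the proof of Theorem \ref{thm:equivalence} gives a fully faithful triangle functor
\[ \Phi\colon\uCM^\ZZ(\Lambda)\to\cc^\ZZ:=\per^\ZZ B/\cd^\ZZ_\fd(B),\qquad \Phi(Te_j)=Be_j. \]
Let $\cb_k=\thick(B(k))\subset\per^\ZZ B$. We show that $\cb_0\cong\cd^{\mathrm b}(\fp A)$ and that $\cb_0\to\cc^\ZZ$ is an equivalence. The second part adapts an argument of Orlov \cite{Or}.

\emph{The category $\cb_0$.} The dg algebra $B_0$ is generated by the uncut arrows, the $s_i$, and the duals $\alpha^*$ of the cut arrows lying in triangles without sides. For such a triangle $\alpha\beta\gamma$, we have $d\alpha^*=\beta\gamma$. In a word in the uncut arrows and the $s_i$, the occurrences of these products $\beta\gamma$ cannot overlap. So the complex $B_0$ is the direct sum, over all such words, of tensor products of acyclic complexes $K\alpha^*\to K\beta\gamma$, with one factor for each occurrence. Thus $B_0\to A$ is a quasi-isomorphism. As in \eqref{eq:bimodule}, this gives a bimodule resolution of $A$ of length at most $2$. Taking the part of degree $0$ therefore gives $\cb_0\cong\per A=\cd^{\mathrm b}(\fp A)$.

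\emph{Full faithfulness.} Place $S_j$ in degree $0$. By Lemma \ref{lem:resolution}(2), $\RHom_{\bG}(S_j,\bG e)=0$. As $S_j$ is perfect, also $\RHom_{\bG}(S_j,\bG e\bG)=0$. Hence
\begin{equation}\label{eq:parameter}
\RHom_B(S_j,B)\cong\RHom_{\bG}(S_j,\bG)\cong S_j'(1)[-3],
\end{equation}
which lies in degree $-1$. Each $D\in\cd^\ZZ_\fd(B)$ has a dg submodule $D_{\ge0}$ with quotient $D_{<0}$. For $X,Y\in\cb_0$, we have $\Hom(X,D_{<0})=0$, and \eqref{eq:parameter} gives $\Hom(D_{\ge0}[l],Y)=0$ for all $l$.

Let $X'\to X$ have cone $D\in\cd^\ZZ_\fd(B)$. Then $X\to D$ factors through $D_{\ge0}$. Complete the factorization to a triangle $X''\to X\to D_{\ge0}\to$. The map $X''\to X$ factors through $X'$, and $\Hom(X,Y)\to\Hom(X'',Y)$ is bijective. By the calculus of fractions, $\Hom(X,Y)\cong\Hom_{\cc^\ZZ}(X,Y)$.

\emph{Density.} The standard semi-free resolution of $S_j$ over $B$ has its generators in degrees $0$ and $1$. Those of degree $0$ generate a dg submodule, so there is a triangle
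\[ X_j\to S_j\to Y_j\to\qquad\text{with }X_j\in\cb_0\text{ and }Y_j\in\cb_{-1}. \]
The degree $0$ part of $X_j$ is the simple $A$-module at $j$. Since $A$ has finite global dimension, the $X_j$ generate $\cb_0$ as a thick subcategory.

There are no morphisms from $\cb_0$ to $\cb_{-1}$. So the duality $\RHom^\ZZ(-,B(-1))$ from $\cb_{-1}$ to $\per A^{\op}$ sends $Y_j$ to $\RHom^\ZZ(S_j,B(-1))$. By \eqref{eq:parameter}, this is a shift of the simple right module at $j$. Thus the $Y_j$ generate $\cb_{-1}$.

As $Y_j\cong X_j[1]$ in $\cc^\ZZ$, the images of $\cb_0$ and $\cb_{-1}$ generate the same thick subcategory. By shifting degrees, the same holds for all $\cb_k$. The image of $\cb_0$ is full and idempotent complete, hence thick, so it is all of $\cc^\ZZ$.

Finally, $\per A$ is generated by the $Ae_j$ under shifts and cones. So $\Phi$ is dense, and we obtain an equivalence $\uCM^\ZZ(\Lambda)\cong\cd^{\mathrm b}(\fp A)$ which sends $T$ to $A$.
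\end{proof}

\begin{thebibliography}{BMRRT}
\bibitem[Am]{Am} C. Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009).
\bibitem[AG]{AG} C. Amiot, Y. Grimeland, \emph{Derived invariants for surface algebras}, arXiv:1411.0383.
\bibitem[AIR]{AIR} C. Amiot, O. Iyama, I. Reiten, \emph{Stable categories of Cohen-Macaulay modules and cluster categories}, Amer. J. Math. 137 (2015).
\bibitem[AP]{AP} C. Amiot, P.-G. Plamondon, \emph{The cluster category of a surface with punctures via group actions}, arXiv:1707.01834.
\bibitem[Ba]{Ba} H. Bass, \emph{Projective modules over free groups are free}, J. Algebra 1 (1964).
\bibitem[BKM]{BKM} K. Baur, A. King, B. Marsh, \emph{Dimer models and cluster categories of Grassmannians}, Proc. Lond. Math. Soc. 113 (2016).
\bibitem[BS]{BS} J. Berggren, K. Serhiyenko, \emph{Consistent dimer models on surfaces with boundary}, arXiv:2310.02454.
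\bibitem[BZ]{BZ} T. Br\"ustle, J. Zhang, \emph{On the cluster category of a marked surface without punctures}, Algebra Number Theory 5 (2011).
\bibitem[BMRRT]{BMRRT} A. Buan, B. Marsh, M. Reineke, I. Reiten, G. Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006).
\bibitem[CCKM]{CCKM} T. Cassidy, A. Conner, E. Kirkman, W. F. Moore, \emph{Periodic free resolutions from twisted matrix factorizations}, J. Algebra 455 (2016).
\bibitem[Ch1]{Ch1} M. Christ, \emph{Cluster theory of topological Fukaya categories}, arXiv:2209.06595.
\bibitem[Ch2]{Ch2} M. Christ, \emph{Induction in perverse schobers and cluster tilting theory}, arXiv:2509.01689.
\bibitem[DL1]{DL1} L. Demonet, X. Luo, \emph{Ice quivers with potential associated with triangulations and Cohen-Macaulay modules over orders}, arXiv:1307.0676.
\bibitem[DL2]{DL2} L. Demonet, X. Luo, \emph{Ice quivers with potential arising from once-punctured polygons and Cohen-Macaulay modules}, Publ. Res. Inst. Math. Sci. 52 (2016).
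\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman, A. Zelevinsky, \emph{Quivers with potentials and their representations I}, Selecta Math. 14 (2008).
\bibitem[Di]{Di} N. Diouf, \emph{On the boundary algebras of the Jacobian algebras of the bordered marked surfaces}, arXiv:2001.01779.
\bibitem[Du]{Du} M. J. Dunwoody, \emph{Accessibility and groups of cohomological dimension one}, Proc. Lond. Math. Soc. 38 (1979).
\bibitem[FST]{FST} S. Fomin, M. Shapiro, D. Thurston, \emph{Cluster algebras and triangulated surfaces I}, Acta Math. 201 (2008).
\bibitem[FT]{FT} S. Fomin, D. Thurston, \emph{Cluster algebras and triangulated surfaces II: lambda lengths}, Mem. Amer. Math. Soc. 255 (2018).
\bibitem[FZ]{FZ} S. Fomin, A. Zelevinsky, \emph{Cluster algebras I}, J. Amer. Math. Soc. 15 (2002).
\bibitem[FK]{FK} C. Fu, B. Keller, \emph{On cluster algebras with coefficients and 2-Calabi-Yau categories}, Trans. Amer. Math. Soc. 362 (2010).
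\bibitem[IT]{IT} K. Igusa, G. Todorov, \emph{Cluster categories coming from cyclic posets}, arXiv:1303.6697.
\bibitem[IY]{IY} O. Iyama, D. Yang, \emph{Silting reduction and Calabi-Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. 370 (2018).
\bibitem[JKS]{JKS} B. T. Jensen, A. King, X. Su, \emph{A categorification of Grassmannian cluster algebras}, Proc. Lond. Math. Soc. 113 (2016).
\bibitem[KY]{KY} M. Kalck, D. Yang, \emph{Relative singularity categories I: Auslander resolutions}, Adv. Math. 301 (2016).
\bibitem[KV]{KV} B. Keller, D. Vossieck, \emph{Sous les cat\'egories d\'eriv\'ees}, C. R. Acad. Sci. Paris 305 (1987).
\bibitem[KW]{KW} B. Keller, Y. Wu, \emph{Relative cluster categories and Higgs categories with infinite-dimensional morphism spaces}, with an appendix by C. Fraser and B. Keller, arXiv:2307.12279.
\bibitem[La]{La} D. Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces}, Proc. Lond. Math. Soc. 98 (2009).
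\bibitem[Mi]{Mi} J. Miyachi, \emph{Localization of triangulated categories and derived categories}, J. Algebra 141 (1991).
\bibitem[Ne]{Ne} A. Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).
\bibitem[Or]{Or} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, Progr. Math. 270 (2009).
\bibitem[Pr]{Pr} M. Pressland, \emph{Calabi-Yau properties of Postnikov diagrams}, arXiv:1912.12475.
\bibitem[QZ]{QZ} Y. Qiu, Y. Zhou, \emph{Cluster categories for marked surfaces: punctured case}, Compos. Math. 153 (2017).
\end{thebibliography}

\end{document}
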